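\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\src}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf Global Solutions and Wave Operators\\ for the Inviscid Boussinesq System in the Plane.\\ The degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inviscid Boussinesq system in space dimension 2 near the linearly and stably stratified rest state. Its linear waves decay in general only like $t^{-1/2}$, and solutions of size $\varepsilon$ are known to exist up to times of order $\varepsilon^{-2}$. We construct smooth finite energy solutions which are global in the future, scatter to a prescribed linear wave, and decay at the exact rate $t^{-1/2}$. The asymptotic states are analytic and have zero horizontal mean. The part which carries the slow decay is small, and the rest is of any size. The proof uses Lagrangian variables, where the nonlinearity has a double null structure. Together with local smoothing, that structure trades one derivative for a factor $t^{-1/2}$. The loss is absorbed by an analytic norm which changes form at derivatives of order $t^{1/2}$.
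\end{abstract}

\noindent MS Classification: Primary 35P25. Secondary 35B40, 35Q35, 76B55.\\
Key words: Wave operators, Boussinesq system, internal gravity waves.

\section{Introduction}

The subject of this paper is the large time behaviour of an ideal stratified fluid in the plane. In the Boussinesq approximation, the velocity $u$ and the deviation $b$ of the buoyancy from the stable linear profile satisfy
\begin{equation}\label{B}
\left\{\begin{array}{l}
\p_tu+u\cdot\nabla u+\nabla p=b\,e_2,\qquad \dv u=0,\\[1mm]
\p_tb+u\cdot\nabla b+u_2=0,
\end{array}\right.
\end{equation}
where $x=(x_1,x_2)\in\R^2$ and $e_2$ is the vertical unit vector. We write $U=(u,b)$. The linearized system describes internal gravity waves, with frequencies $\pm\xi_1/|\xi|$.

The Cauchy problem for \eqref{B} is locally well posed in $H^k$, $k>2$ \cite{CN}. The Hessian of $\xi_1/|\xi|$ degenerates on the line $\xi_2=0$. As a consequence, localized linear solutions decay in $L^\infty$ like $t^{-1/2}$ and in general no faster. This was proved by Elgindi and Widmayer \cite{EW}, who deduced a lifespan $\varepsilon^{-4/3}$ for data of size $\varepsilon$; see also \cite{JK}, and \cite{DMX} for a rotating variant. Jurja and Widmayer \cite{JW} reached the time $\varepsilon^{-2}$. This is the limit of the usual energy method, since
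\begin{equation}\label{gron}
\exp\Big(C\int_0^t\|\nabla U(t')\|_\infty\,dt'\Big)\sim\exp\big(C\varepsilon t^{1/2}\big).
\end{equation}
The behaviour of solutions past that time is stated as an open problem in \cite{JW}. We know of no published construction of a nonzero smooth finite energy solution of \eqref{B} that exists for all large times. Global results are available for the $\beta$-plane equation \cite{PW} and for rotating Euler flows \cite{GPW,RT}, where the decay rate is $t^{-1}$ and the factor \eqref{gron} is only a power of $t$. For \eqref{B} one should not expect to remove that factor by a normal form, because internal waves are subject to resonant instabilities \cite{BFM,KA}.

We solve here the existence problem for global solutions with the decay $t^{-1/2}$, by constructing wave operators. Given a linear solution $U^0$, we find a solution $U$ of \eqref{B} on some interval $[T_0,\infty)$ such that $U-U^0\to0$ in all Sobolev norms and $\|U-U^0\|_\infty=o(t^{-1/2})$. The asymptotic state $U_+=U^0(0)$ need not have any symmetry, and its Fourier transform need not vanish on the degenerate line. We assume that $U_+$ is analytic with respect to translations and dilations, that its horizontal mean vanishes, and that it is close to a state, of arbitrary size, with zero vertical mean. We do not prove that all small initial data lead to global solutions.

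As in long range scattering for Schr\"odinger systems \cite{GV}, we first pass to an auxiliary system and then solve a Cauchy problem at infinity for the difference between the solution and its asymptotic form. Our auxiliary system is the Lagrangian form of \eqref{B}; the advantage of Lagrangian variables for analytic estimates is known for the Euler equation \cite{CKV}. The use of the dilation field for dispersion relations of degree zero comes from \cite{GPW,JW}, and \cite{JW} exploits the vertical derivative contained in the transport term. We also use a null form identity of the type introduced by Klainerman \cite{Kl}, local smoothing norms as in Kenig, Ponce and Vega \cite{KPV}, and a time dependent weight fitted to the worst possible growth, in the spirit of \cite{BM}. Apart from standard facts of analysis, everything needed is proved below.

The auxiliary system is derived in Section 2, which also contains a short form of the result, Proposition \ref{P21}. Section 3 contains the estimates of free waves and Section 4 the main bilinear estimate. We solve the auxiliary system in Section 5, under a bound on the remainder which is verified in Section 6. The complete result is Proposition \ref{P71}.

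\section{Heuristics and formal computations}

Let $D=-i\nabla$. We introduce the Fourier multipliers
\[
c=D_1/|D|,\qquad s=D_2/|D|,\qquad c^2+s^2=1,
\]
and use the same letters for their symbols. The degenerate line is $s=0$. We also set
\[
\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g,\qquad \curl Y=\p_1Y_2-\p_2Y_1 .
\]

We look for the flow of $u$ in the form $\Phi(t,x)=x+Y(t,x)$, where $x_2$ is the equilibrium height of the particle $x$. Thus
\begin{equation}\label{eul}
u\circ\Phi=\p_tY,\qquad b\circ\Phi=-Y_2 ,
\end{equation}
and the equation for $b$ holds identically. Incompressibility follows from $\det\nabla\Phi=1$. With
\[
\Pi(Y)=\p_t^2Y+Y_2e_2 ,
\]
the equation for $u$ says that $\Pi\circ\Phi^{-1}$ is a gradient, that is $\sum_j\{\Pi_j,\Phi_j\}=0$. Define
\begin{equation}\label{GQ}
G=\{Y_1,Y_2\},\qquad Q=\sum_j\{\p_tY_j,Y_j\},\qquad\text{so that}\quad \p_tQ=\sum_j\{\Pi_j,Y_j\}.
\end{equation}
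The two conditions become $\dv Y+G=0$ and $\p_t^2\curl Y+\p_1Y_2+\p_tQ=0$. Since $\p_1Y_2=c^2\curl Y+cs\dv Y$, we arrive at the auxiliary system
\begin{equation}\label{aux}
\dv Y=-G,\qquad (\p_t^2+c^2)\curl Y=cs\,G-\p_tQ .
\end{equation}

The asymptotic form of $Y$ is the divergence free solution of $(\p_t^2+c^2)Y^0=0$ given by
\begin{equation}\label{Y0}
Y^0(t)=\cos(ct)\,\big(sc^{-1}b_+,\,-b_+\big)+\sin(ct)\,c^{-1}u_+ .
\end{equation}
Then $U^0=(\p_tY^0,-Y^0_2)$ is the linear solution with initial value $U_+=(u_+,b_+)$. The division by $c$ is the reason for assuming that $\widehat U_+$ vanishes for $\xi_1=0$.

We put $Y=Y^0+w$ and replace \eqref{aux} by the integral equations
\begin{equation}\label{int}
\dv w=-G,\qquad
\curl w(t)=\int_t^\infty\big(\sin(c(t'-t))F_1(t')+\cos(c(t'-t))F_2(t')\big)dt',
\end{equation}
where
\begin{equation}\label{F}
F_1=sG-c\,\p_tQ,\qquad F_2=s^2Q .
\end{equation}
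Indeed \eqref{int} gives
\begin{gather}
\p_t\curl w=-F_2+c\int_t^\infty\big(\sin(c(t'-t))F_2-\cos(c(t'-t))F_1\big)dt',\label{d1}\\
(\p_t^2+c^2)\curl w=cF_1-\p_tF_2=csG-\p_tQ .\label{d2}
\end{gather}

The sources \eqref{F} have two independent null structures. To see the first one, write a vector field $w$ as
\begin{equation}\label{hodge}
w=(sh+cd,\,-ch+sd),\qquad h=sw_1-cw_2,\quad d=cw_1+sw_2 .
\end{equation}
Then $\curl w=-i|D|h$, $\dv w=i|D|d$, and
\begin{equation}\label{Pi2}
\Pi_2(w)=-s^2c\,h-c(\p_t^2+c^2)h+s(\p_t^2+1)d .
\end{equation}
In particular a divergence free solution of $(\p_t^2+c^2)Y=0$ has the form
\begin{equation}\label{free}
Y=(sA,-cA),\qquad \Pi(Y)=-(c^2sA,\,cs^2A)=\nabla\big(ics|D|^{-1}A\big),
\end{equation}
with a scalar solution $A$. Thus, to leading order, each term of \eqref{F} is a bracket with two factors $s$ placed on its arguments or in front of it. The second structure is that of the bracket itself. With $S=x\cdot\nabla$, $\Omega=x_1\p_2-x_2\p_1$ and $\jb x^2=1+|x|^2$,
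\begin{equation}\label{null}
\jb x^2\{f,g\}=Sf\,\Omega g-\Omega f\,Sg+\{f,g\}.
\end{equation}
This gains a factor $\jb x^{-1}$ if one controls $S$, which generates a symmetry of \eqref{B}.

The following picture guides the choice of norms. The slowly decaying part of $U^0$ is an oscillation of amplitude $\varepsilon t^{-1/2}$ near the vertical axis. A perturbation of wave number $k$ has horizontal speed $s^2/k$. The two factors $s$ compensate for the degeneracy of that speed, and the effect of crossing the axis is of order $\varepsilon kt^{-1/2}$. It is small for $t\geq k^2$. For $t\leq k^2$ we only have \eqref{gron}, which then costs $\exp(C\varepsilon k)$, and an analytic norm can pay that price.

\begin{proposition}\label{P21}
Let $U_+=U'+U''$, where $U'$ and $U''$ are localized, analytic and of zero horizontal mean, $U'$ has zero vertical mean, and $U''$ is small. Then \eqref{B} has a smooth solution $U$ on some interval $[T_0,\infty)$ such that $U-U^0\to0$ in $H^k$ for all $k$. If the vertical mean of $U_+$ is not identically zero, then $\|U(t)\|_\infty$ and $\|\nabla U(t)\|_\infty$ are of exact order $t^{-1/2}$.
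\end{proposition}

\section{Notation and preliminary estimates}

We write $\|\cdot\|_r$ for the norm in $L^r(\R^2)$, and $P_\lambda$, $\lambda\in2^{\mathbb Z}$, for smooth Littlewood-Paley projections. A multiplier of degree $m$ has a symbol which is homogeneous of degree $m$ and smooth away from the origin. When localized at frequency $\lambda$, it has a kernel of $L^1$ norm $O(\lambda^m)$, and therefore has norm $O(\lambda^m)$ on all the mixed Lebesgue spaces used below. Throughout, $t,T\geq1$.

Let $\Gamma$ denote any of the operators $S-1$, $\p_1$, $\p_2$, and let $\Gamma^\alpha$ be an ordered product (a word) of $|\alpha|$ of them. Let $\widetilde\Gamma^\alpha$ be the same word with $S$ in place of $S-1$. Words commute with multipliers of degree $0$. Moreover $\nabla\Gamma^\alpha=\widetilde\Gamma^\alpha\nabla$, $|D|\Gamma^\alpha=\widetilde\Gamma^\alpha|D|$ and
\begin{equation}\label{leib}
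\widetilde\Gamma^\alpha\{f,g\}=\sum\{\Gamma^\beta f,\Gamma^\gamma g\},
\end{equation}
where the sum runs over the $2^{|\alpha|}$ splittings of $\alpha$ into two complementary subwords.

For an integer $K$ we set
\[
|f|_K=\max_{|a|\leq K}\ \sup_{\xi\neq0}\ (|\xi|+|\xi|^{-1})^K|\xi|^{|a|}|\p^a\hat f(\xi)| .
\]
Multipliers of degree $0$ are bounded in that norm. The operators $|D|^{\pm1}$ and $x_j$ cost one unit of $K$. So does division by $c$ or by $s$, when $\hat f$ vanishes on the corresponding axis. We fix an absolute integer $K$ large enough to cover the bounded number of such operations made below.

For $0<\rho\leq1$, let ${\cal A}_\rho$ be the space of real $U_+=(u_+,b_+)$ such that $\dv u_+=0$, $\widehat U_+(0,\xi_2)=0$ and
\begin{equation}\label{Arho}
\|U_+;{\cal A}_\rho\|=\sup_\alpha\ \frac{\rho^{|\alpha|}}{|\alpha|!}\,|\Gamma^\alpha U_+|_K<\infty .
\end{equation}
Up to the end of Section 6, implicit constants depend at most on $\rho$.

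\begin{remark}
Suppose that the Fourier transforms of $b_+$ and of the stream function of $u_+$ are of the form $\xi_1{\cal P}(\xi)\exp(-|\xi|^2-|\xi|^{-2})$, with ${\cal P}$ a polynomial. Then \eqref{Arho} holds for some absolute $\rho$. This follows by moving all $\p_j$ to the left in $\Gamma^\alpha$ and applying Cauchy's estimates to complex dilations. Such states are dense in the energy space.
\end{remark}

A \emph{free wave of size $a$} is a function $A=e^{itc}f_1+e^{-itc}f_2$ with $|f_j|_{K'}\lesssim a$, where $K'$ is $K$ minus the units already spent. If $A$ is such a wave, so are $\p_tA$, $\Gamma A$, $|D|^{\pm1}A$, $cA$ and $sA$. We define
\[
R=t^{1/2}+|x|,\qquad \Lambda=R^{-1}\jb{tx_1/R^2}^{-2}\jb{R/t}^{-2}.
\]

\begin{lemma}\label{L31}
Let $A$, $A'$ be free waves of size $1$. Then
\begin{gather}
|s^kA|\lesssim(R/t)^k\Lambda\quad(0\leq k\leq3),\qquad |sA|\lesssim\jb x\,t^{-1}\Lambda,\label{env}\\
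|A|\lesssim t^{-1/2}\jb{x_1}^{-1/2}\jb{x_1/t}^{-1},\qquad |sA|\lesssim t^{-1},\label{dec}\\
|\{s^jA,s^kA'\}|\lesssim R^{-1}(R/t)^{j+k}\Lambda^2\qquad(j+k\leq2).\label{br}
\end{gather}
\end{lemma}

\begin{proof}
Let $A[f]=e^{\pm itc}f$. We first show that $|A[f]|\lesssim R^{-1}$. Write $\xi=|\xi|e$ with $|e|=1$. Two integrations by parts in $|\xi|$ give
\[
|A[f]|\lesssim\int\jb{x\cdot e}^{-2}de\lesssim|x|^{-1}.
\]
Let now $|x|\leq t^{1/2}$. The phase is $(|\xi|x\pm te_1)\cdot e$. For $|\xi|\leq t^{1/2}/2$, stationary phase on the circle gives $O(t^{-1/2})$. The remaining frequencies contribute $O(t^{-1/2})$ by the decay of $\hat f$.

Next $\nabla_\xi c=|\xi|^{-1}(s^2,-sc)$, so that $s=|\xi|(s\,\p_{\xi_1}c-c\,\p_{\xi_2}c)$. Integration by parts gives
\[
x_jA[f]\pm tA[(\p_{\xi_j}c)(D)f]=A[x_jf].
\]
In the next inequalities, a maximum is understood over finitely many $f'$ obtained from $f$ by the operations listed above. The last identity yields $t|A[sf]|\lesssim\jb x|A[f']|$, and for $k\geq2$
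\[
t|A[s^kf]|\lesssim\jb x|A[s^{k-1}f']|+|A[s^{k-2}f']| .
\]
Since $t^{-1}\leq(R/t)^2$, we get $|A[s^kf]|\lesssim(R/t)^k|A[f']|$ by induction. The same identity gives
\[
|x_1||A[f]|\lesssim t|A[s^2f']|+|A[f']|\lesssim(R^2/t)|A[f']|,\qquad |x||A[f]|\lesssim t|A[f']| .
\]
Using each of these twice, we obtain \eqref{env}. Then \eqref{dec} follows from $\jb{x_1}\leq(R^2/t)\jb{tx_1/R^2}$.

For $|x|\geq t^{1/2}$, \eqref{br} follows from \eqref{null} and \eqref{env}. For $|x|\leq t^{1/2}$, each term of the bracket contains $\p_2=i|D|s$, which gives an additional factor $R/t\lesssim R^{-1}$.
\end{proof}

On a region where $R$ has a fixed dyadic size, $|x_2|\lesssim R$, and $\jb{tx_1/R^2}^{-2}$ has integral $O(R^2/t)$ in $x_1$. Summing over such regions, we find
\begin{gather}
\|\Lambda\|_2\lesssim1,\qquad\|\Lambda\|_4\lesssim t^{-3/8},\qquad\|R^{-1}\Lambda\|_2\lesssim t^{-3/4},\label{I1}\\
\|R^{-k}\Lambda;L^1_{x_1}L^2_{x_2}\|\lesssim t^{-1/2},\ t^{-5/4},\ t^{-7/4}\qquad\text{for }k=1,2,3\text{ respectively}.\label{I2}
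\end{gather}

We turn to local smoothing. For a time interval $I$, let $X=L^\infty_{x_1}L^2_{t,x_2}$ and $X'=L^1_{x_1}L^2_{t,x_2}$, with $t\in I$, and let
\begin{align*}
\|v;E(I)\|&=\|v;L^\infty(I,L^2)\|+\Big(\sum_\lambda\lambda^{-1}\|sP_\lambda v;X\|^2\Big)^{1/2},\\
\|F;N(I)\|&=\inf_{F=F'+sg}\Big\{\|F';L^1(I,L^2)\|+\Big(\sum_\lambda\lambda\|P_\lambda g;X'\|^2\Big)^{1/2}\Big\},
\end{align*}
where $g\in L^2(I\times\R^2)$. Multipliers of degree $0$ are bounded in both norms, and $N$ is subadditive with respect to partitions of $I$. By Bernstein's inequality in $x_1$,
\begin{equation}\label{bern}
\|v;E(I)\|\lesssim\|v;L^\infty(I,L^2)\|+\|v;L^2(I,L^2)\| .
\end{equation}

\begin{lemma}\label{L32}
Let $I=[T,\infty)$ and $v(t)=\int_t^\infty e^{\pm i(t-t')c}F(t')dt'$, the integral being improper. Then $\|v;E(I)\|\lesssim\|F;N(I)\|$.
\end{lemma}

\begin{proof}
The $N$ norm of $F$ on $[T',\infty)$ tends to zero as $T'\to\infty$. We may therefore assume that $F$ has bounded support in time. For fixed $\xi_2\neq0$, the map $\xi_1\mapsto c$ is increasing, with derivative $s^2/|\xi|$. This change of variable and Plancherel's theorem give
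\[
\|s|D|^{-1/2}e^{\pm itc}f;X\|\lesssim\|f\|_2 .
\]
By Minkowski's inequality this handles $F'$. Its dual gives the $L^\infty(I,L^2)$ bound for $F=sg$. It remains to prove that $\|sP_\lambda v;X\|\lesssim\lambda\|P_\lambda g;X'\|$ in that case, and by scaling in $x$ we may take $\lambda=1$.

We insert a factor $e^{-\eta(t'-t)}$, with $\eta\downarrow0$ at the end, and take the Fourier transform in $(t,x_2)$.It is then enough to bound the inverse Fourier transform in $\xi_1$ of $\chi(\xi)s^2/(c-\tau)$, for $\chi\in C_0^\infty(\R^2\setminus0)$, uniformly in $x_1$, in $\xi_2\neq0$ and in nonreal $\tau$. This is clear for $|\tau|\geq2$. For $|\tau|\leq2$, put $\zeta=\tau\xi_2(1-\tau^2)^{-1/2}$, which is not real. Then
\[
\frac{s^2}{c-\tau}=-(c+\tau)+(|\xi|+\tau\xi_1)\frac{\xi_1}{\xi_1^2-\zeta^2}+\xi_2(1-\tau^2)^{1/2}\frac{\zeta}{\xi_1^2-\zeta^2}.
\]
The last two fractions are half the sum and half the difference of the functions $(\xi_1\mp\zeta)^{-1}$, whose inverse transforms are uniformly bounded. Their coefficients, multiplied by $\chi$, have uniformly integrable inverse transforms. The term $(c+\tau)\chi$ is bounded with bounded support.
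\end{proof}

\begin{lemma}\label{L33}
Let $I=[T,2T]$. Assume that $\|\p^av;E(I)\|\leq1$ for $|a|\leq3$ and that $\|Sv;L^\infty(I,H^1)\|\leq1$. Then $\int_I\|v\|_\infty dt\lesssim T^{5/6}$.
\end{lemma}

\begin{proof}
Let $\ell=T^{1/3}$. The Sobolev inequality on the segment $[x,2x]$ and the trace inequality on lines give
\[
|v(x)|\lesssim|x|^{-1/2}\big(\|v;H^1\|+\|Sv;H^1\|\big).
\]
The region $|x_1|\geq\ell$ thus contributes $O(T\ell^{-1/2})$.

Summing over frequencies, we have $\|\p_2v;X\|+\|\p_1\p_2v;X\|\lesssim1$. By the Sobolev inequality in $x_1$, the function $q(t)=\sup_{|x_1|\leq\ell}\|\p_2v;L^2_{x_2}\|$ satisfies $\int_Iq^2dt\lesssim\ell$. For $|x_1|\leq\ell$ we have $|v|^2\lesssim\|v;L^2_{x_2}\|\,q\lesssim q$. That region contributes $O(T^{3/4}\ell^{1/4})$.
\end{proof}

\section{Linear and bilinear estimates for the auxiliary system}

For a vector field $w$, we collect in
\[
r(w)=\big((\p_t^2+c^2)\curl w,\ \dv w,\ \p_t\dv w,\ \p_t^2\dv w\big)
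\]
the quantities which vanish for the solutions \eqref{free}. With $I_T=[T,\infty)$, we set
\[
[w]_T=T\sum_{k\leq2}\|\nabla\p_t^kw;E(I_T)\|+\sup_{t\geq T}\Big(t^{3/2}\|r(w)\|_2+t^{3/8}\sum_{k\leq2}\|\p_t^kw\|_2\Big).
\]
For a pair of functions $(G,Q)$, let $F=(F_1,F_2)$ be given by \eqref{F}, let $J=(G,\p_tG,\p_t^2G,\p_tQ,s^2Q)$, and set
\begin{multline}\label{srcnorm}
\src{G,Q}_T=T\|F;N(I_T)\|+T^{3/8}\||D|^{-1}F;N(I_T)\|\\
+\sup_{t\geq T}\big(t^{3/2}\|J\|_2+t^{3/8}\||D|^{-1}J\|_2\big).
\end{multline}
We call the first term of \eqref{srcnorm} the principal part, and the sum of the others the secondary part.

\begin{lemma}\label{L41}
Let $G\in C^2(I_T,L^2\cap\dot H^{-1})$ and $Q\in C^1(I_T,L^2\cap\dot H^{-1})$, with $\src{G,Q}_T$ finite. Then \eqref{int} defines $w\in C^2(I_T,H^1)$, which satisfies \eqref{d2} and $[w]_T\lesssim\src{G,Q}_T$. If $G$ and $Q$ are real, so is $w$.
\end{lemma}

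\begin{proof}
We apply Lemma \ref{L32} to the integrals in \eqref{int} and \eqref{d1}, and to their images under $|D|^{-1}$. The other terms of \eqref{int}, \eqref{d1}, \eqref{d2}, the time derivatives of $\dv w$ and the components of $r(w)$ are multipliers of degree $0$ applied to $J$. Their $E$ norms are estimated by \eqref{bern}. All the symbols in \eqref{int}, after inserting \eqref{F}, are real and even.
\end{proof}

The next lemma is the main estimate of the paper. The term which loses a derivative comes with the factor $T^{-1/2}$, and there is no logarithmic loss.

\begin{lemma}\label{L42}
Let $I=[T,2T]$ and let $A$ be a free wave of size $1$. Put
\[
H=\|\nabla h;E(I)\|,\qquad H'=H+\sum_\Gamma\|\nabla\Gamma h;E(I)\| .
\]
Then each of the three expressions
\[
s\{A,sh\},\qquad\{A,s^2h\},\qquad s^2\{A,h\}
\]
has $N(I)$ norm $O(H+T^{-1/2}H')$.
\end{lemma}

\begin{proof}
We start with some preparation. By \eqref{dec}, $\p_2A$ and $\nabla\p_2A$ are $O(T^{-1})$. Their products with a function of norm $O(H)$ in $L^\infty(I,L^2)$ are therefore $O(H)$ in $L^1(I,L^2)$. We call such terms harmless.

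Let $h_\mu=P_\mu h$. There are sequences $e_\mu$, $e'_\mu$, of $\ell^2$ norms $O(H)$ and $O(H')$, such that for each of the multipliers $M$ of degree $m$ occurring below
\begin{equation}\label{emu}
\|Msh_\mu;X\|\lesssim\mu^{m-1/2}e_\mu,\qquad
\|Msh_\mu;X\|+\|\Gamma Msh_\mu;X\|\lesssim\mu^{m-1/2}e'_\mu .
\end{equation}
Here we used that the commutator of $S$ with $MP_\mu$ is an operator of the same type as $MP_\mu$.

For a coefficient $a$, let $\|a\|_*$ be the largest $L^1_{x_1}L^\infty_{t,x_2}$ norm of its space derivatives of order at most $2$. If $f$ has frequencies of size $\mu$, then
\begin{equation}\label{ao}
\|P_\lambda(af);X'\|\lesssim\kappa\,\|a\|_*\|f;X\|,\qquad
\kappa=\kappa(\lambda,\mu)=\min\big(\jb\lambda/\jb\mu,\jb\mu/\jb\lambda\big)^2 .
\end{equation}
Indeed, when $\jb\lambda$ and $\jb\mu$ are not comparable, only the frequencies of $a$ of size $\max(\lambda,\mu)$ contribute.

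By \eqref{dec}, $\|\p_1A\|_*\lesssim1$. By \eqref{null}, $\{A,g\}=a_0Sg+a_1\p_1g+a_2\p_2g$, where the $a_j$ and their derivatives of order at most $2$ are $O(T^{-1/2}\jb{x_1}^{-3/2})$. Hence
\begin{align}
\|P_\lambda(\p_1A\;Msh_\mu);X'\|&\lesssim\kappa\,\mu^{m-1/2}e_\mu,\label{K1}\\
\|P_\lambda\{A,Msh_\mu\};X'\|&\lesssim T^{-1/2}\kappa\,\mu^{m-1/2}e'_\mu .\label{K2}
\end{align}
By Schur's test, the following dyadic matrices are bounded on $\ell^2$ when restricted to the indicated ranges:
\begin{equation}\label{schur}
\begin{array}{ll}
(\lambda/\mu)^{1/2}\kappa\ \text{ and }\ (\lambda/\mu)^{3/2}\kappa\quad&\text{for }\mu>1,\\[1mm]
(\mu/\lambda)^{1/2}\kappa&\text{for }\lambda\gtrsim1,\\[1mm]
(\lambda\mu)^{1/2}\kappa&\text{for }\min(\lambda,\mu)\lesssim1 .
\end{array}
\end{equation}
Let $h_<$ and $h_>$ be the sums of the $h_\mu$ over $\mu\leq1$ and over $\mu>1$.

\medskip\noindent\emph{The term $s\{A,sh\}$.} For $h_>$ we use \eqref{K2} with $m=0$, and \eqref{schur}. For $h_<$, the bracket equals $\p_1A\,\p_2sh_<$ up to a harmless term. We then use \eqref{K1} with $m=1$, and \eqref{schur}.

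\medskip\noindent\emph{The term $s^2\{A,h\}$.} We split the output into frequencies $\lambda\lesssim1$ and $\lambda\gtrsim1$. On the former, the bracket equals $\p_1A\,i|D|sh$ up to a harmless term, and \eqref{K1} applies with $m=1$. On the latter we write
\[
s^2\{A,h\}=-is|D|^{-1}\big(\{A,i|D|sh\}+\{\p_2A,h\}\big).
\]
The second bracket is harmless. The first one is estimated by \eqref{K2} with $m=1$, and leads to the matrix $(\mu/\lambda)^{1/2}\kappa$.

\medskip\noindent\emph{The term $\{A,s^2h\}$.} We have $s^2h_>=\p_2q$ with $q=-i|D|^{-1}sh_>$, and
\[
\{A,\p_2q\}=is|D|\{A,q\}-\{\p_2A,q\}.
\]
The last term is harmless. The other one is estimated by \eqref{K2} with $m=-1$, and leads to the matrix $(\lambda/\mu)^{3/2}\kappa$.

Up to a harmless term, we are left with $\sum_{\mu\leq1}\p_1A\,\p_2f_\mu$, where $f_\mu=s^2h_\mu$. Let $\ell=\mu^2T$. If $\ell\geq1$, let $\chi(x_1)$ be a smooth cutoff at scale $\ell$, equal to $1$ for $|x_1|\leq\ell$ and to $0$ for $|x_1|\geq2\ell$. If $\ell<1$, let $\chi=0$. Then
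\begin{equation}\label{split}
\p_1A\,\p_2f_\mu=is|D|(\chi\,\p_1A\,f_\mu)-\chi\,\p_1\p_2A\,f_\mu+(1-\chi)\p_1A\,\p_2f_\mu .
\end{equation}
From \eqref{dec} we get
\begin{gather*}
\|\chi\p_1A\|_*\lesssim\mu,\qquad
\|\chi\p_1\p_2A;L^2_{x_1}L^\infty_{t,x_2}\|\lesssim T^{-1/2}\mu,\\
\|(1-\chi)\p_1A;L^2_{x_1}L^\infty_{t,x_2}\|\lesssim T^{-1/2}\big(\log(2/\mu)\big)^{1/2}.
\end{gather*}
We estimate the first term of \eqref{split} by \eqref{ao}, and the other two by
\[
\|af;L^1(I,L^2)\|\leq T^{1/2}\|a;L^2_{x_1}L^\infty_{t,x_2}\|\,\|f;X\| .
\]
In view of \eqref{emu}, the $N(I)$ norm of \eqref{split} is $O\big((\mu\log(2/\mu))^{1/2}e_\mu\big)$. The sum over $\mu\leq1$ is $O(H)$.
\end{proof}

\section{Cauchy problem at infinity for the auxiliary system}

We introduce the weights
\[
m_n=n!\,(2/\rho)^n(1+n)^{-5},\qquad
\theta_n(t)=\exp\big((n-t^{1/2})_++nt^{-1/32}\big).
\]
The function $\theta_n(t)$ is decreasing in $t$ and increasing in $n$. Furthermore
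\begin{gather}
\theta_k\theta_{n-k}\leq\theta_n,\qquad m_n\lesssim m_{n+1},\qquad m_{n+1}\theta_{n+1}\lesssim(n+1)m_n\theta_n,\label{w1}\\
\sum_{k=0}^n\binom nk\big(1+\min(k,n-k)\big)^3m_km_{n-k}\lesssim m_n,\label{w2}\\
\int_T^{n^2}t^{-1/2}\theta_n\,dt\lesssim\theta_n(T)\quad(T<n^2),\qquad
\int_T^\infty(n+1)t^{-1-1/32}\theta_n\,dt\lesssim\theta_n(T).\label{w3}
\end{gather}
Each bound in \eqref{w3} follows by integrating one of the two exponential factors of $\theta_n$ explicitly.

Let ${\cal W}(T_0)$ be the Banach space of real vector fields $w$ such that $\Gamma^\alpha w\in C^2([T_0,\infty),H^1)$ for all $\alpha$ and
\[
\|w\|=\sup_\alpha\ \sup_{T\geq T_0}\ \frac{[\Gamma^\alpha w]_T}{m_{|\alpha|}\,\theta_{|\alpha|}(T)}<\infty .
\]
Let $G(Y,Z)$ and $Q(Y,Z)$ be the symmetric bilinear forms associated with \eqref{GQ}, and let $B(Y,Z)$ be the vector field that Lemma \ref{L41} produces from them. The equations \eqref{int} read
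\begin{equation}\label{fix}
w=B(Y^0+w,Y^0+w).
\end{equation}
By \eqref{leib},
\begin{equation}\label{leibB}
\Gamma^\alpha B(Y,Z)=\sum B(\Gamma^\beta Y,\Gamma^\gamma Z).
\end{equation}

We make two assumptions on $Y^0$.

\medskip\noindent
(A1) $Y^0=Y'+Y''$, where $Y'$ and $Y''$ are real and divergence free. For all $\alpha$, the components of $\Gamma^\alpha Y''$ are free waves of size $\varepsilon m_{|\alpha|}$, and those of $\Gamma^\alpha Y'$ are of the form $sA$, with $A$ a free wave of size $Lm_{|\alpha|}$.

\medskip\noindent
(A2) The remainder $B(Y^0,Y^0)$ belongs to ${\cal W}(1)$, with norm at most $r_0$.

\begin{lemma}\label{L51}
Assume (A1), and let $w,w'\in{\cal W}(T_0)$. Then
\begin{align}
\|B(Y'',w)\|&\lesssim\varepsilon\|w\|,\label{E1}\\
\|B(Y',w)\|&\lesssim LT_0^{-1/32}\|w\|,\label{E2}\\
\|B(w',w)\|&\lesssim T_0^{-1/6}\|w'\|\,\|w\|.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
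Let $\|w\|=\|w'\|=1$ and $T\geq T_0$. By \eqref{leibB}, Lemma \ref{L41}, \eqref{w1} and \eqref{w2}, it is enough to estimate \eqref{srcnorm} for one pair
\[
Y=\Gamma^\beta Y'',\ \Gamma^\beta Y'\ \text{or}\ \Gamma^\beta w',\qquad Z=\Gamma^\gamma w,\qquad|\beta|=j,\quad|\gamma|=k .
\]
We shall obtain the respective bounds
\begin{equation}\label{goal}
\varepsilon m_jm_k\theta_k(T),\qquad LT^{-1/32}m_jm_k\theta_k(T),\qquad T^{-1/6}(1+j)^3m_jm_k\theta_j(T)\theta_k(T).
\end{equation}
In the third case we may assume by symmetry that $j\leq k$.

Each of $G$, $\p_tG$, $\p_t^2G$, $Q$, $\p_tQ$ is a sum of brackets $\{f,g\}$, where $f$ and $g$ are components of $Y$ and of $Z$, or time derivatives of those of order at most $2$. The definition of the norm, together with $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2$, gives
\begin{equation}\label{gb}
\|\nabla g\|_2\lesssim t^{-1}m_k\theta_k,\qquad
\|g\|_4+\|\Gamma g\|_4\lesssim t^{-11/16}(k+1)m_k\theta_k .
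\end{equation}

\noindent\emph{The secondary part.} Since $\{f,g\}=\p_1(f\p_2g)-\p_2(f\p_1g)$,
\begin{equation}\label{crude}
\|\{f,g\}\|_2+\||D|^{-1}\{f,g\}\|_2\lesssim\|f;W^{1,\infty}\|\,\|\nabla g\|_2 .
\end{equation}
In the three cases, $\|f;W^{1,\infty}\|$ is bounded by a constant times
\[
\varepsilon m_jt^{-1/2},\qquad Lm_jt^{-1},\qquad(1+j)^2m_j\theta_jt^{-11/16}.
\]
The first two bounds come from \eqref{dec}. The third comes from $W^{2,4}\subset W^{1,\infty}$ and the argument for \eqref{gb}. Thus the left hand side of \eqref{crude} is at most $Ct^{-3/2}$ times the relevant quantity in \eqref{goal}, for $t\geq T$. Using the $L^1(I_T,L^2)$ norm for $|D|^{-1}F$, we obtain \eqref{goal} for the secondary part.

\medskip\noindent\emph{The principal part for $Y''$.} If $T<k^2$, then \eqref{crude} and \eqref{w3} give
\[
\|F;L^1([T,k^2],L^2)\|\lesssim\varepsilon m_jm_k\int_T^{k^2}t^{-3/2}\theta_k\,dt\lesssim\varepsilon m_jm_kT^{-1}\theta_k(T).
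\]
We cut the remaining times into intervals $I=[T',2T']$ with $T'=2^l\max(T,k^2)$, $l\geq0$, and claim that
\begin{equation}\label{claim}
\|F;N(I)\|\lesssim\varepsilon m_jm_k\theta_k(T')/T'.
\end{equation}
Summation over $l$ then gives the first bound in \eqref{goal}.

We use \eqref{GQ} and \eqref{F}. By \eqref{free}, $Y_1$ and $\Pi(Y)$ contain a factor $s$, so that their gradients are $O(\varepsilon m_j/t)$. The terms of $sG$ and $c\,\p_tQ$ which involve them satisfy \eqref{claim} in $L^1(I,L^2)$. The other terms of $F$ are
\[
s\{Z_1,Y_2\},\qquad c\{\Pi_2(Z),Y_2\},\qquad s^2Q(Y,Z).
\]
Let $h=sZ_1-cZ_2$. By \eqref{hodge} and \eqref{Pi2}, $Z_1$ and $\Pi_2(Z)$ differ from $sh$ and $-s^2ch$ by functions whose gradients are bounded in $L^2$ by $C\|r(Z)\|_2\lesssim t^{-3/2}m_k\theta_k$. Since $\|\nabla Y\|_\infty\lesssim\varepsilon m_jt^{-1/2}$, those differences again satisfy \eqref{claim} in $L^1(I,L^2)$.

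What remains is of the three types treated in Lemma \ref{L42}, with a free wave of size $\varepsilon m_j$ and with
\[
H\lesssim m_k\theta_k(T')/T',\qquad H'\lesssim(k+1)m_k\theta_k(T')/T'.
\]
As $k+1\leq2T'^{1/2}$, this proves \eqref{claim}.

\medskip\noindent\emph{The principal part for $Y'$.} Here $f=sA$. By \eqref{null} and the second estimate in \eqref{env},
\[
|\{f,g\}|\lesssim Lm_jt^{-1}\Lambda\,(|\nabla g|+|Sg|).
\]
By \eqref{I1} and \eqref{gb},
\[
\|F\|_2\lesssim Lm_jm_k(k+1)\,t^{-2-1/16}\theta_k .
\]
The second estimate in \eqref{w3} now gives $\|F;L^1(I_T,L^2)\|\lesssim Lm_jm_kT^{-1-1/32}\theta_k(T)$.

\medskip\noindent\emph{The principal part for $w'$.} On $I=[T',2T']$ with $T'\geq T$, Lemma \ref{L33} applied to $\nabla f$ gives
\[
\int_I\|\nabla f\|_\infty dt\lesssim T'^{-1/6}(1+j)^3m_j\theta_j(T').
\]
We multiply by the first bound in \eqref{gb} and sum over $T'=2^lT$.
\end{proof}

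\begin{proposition}\label{P51}
There exists $\varepsilon_0=\varepsilon_0(\rho)>0$ with the following property. Assume (A1) with $\varepsilon\leq\varepsilon_0$, and (A2). Then, for $T_0$ large enough depending on $\rho$, $L$ and $r_0$, the equation \eqref{fix} has a unique solution $w\in{\cal W}(T_0)$ with $\|w\|\leq2r_0$. One can take $T_0=1$ if $L$ and $r_0$ are small. The function $Y=Y^0+w$ solves \eqref{aux}.
\end{proposition}

\begin{proof}
The right hand side of \eqref{fix} is $B(Y^0,Y^0)+2B(Y^0,w)+B(w,w)$. By Lemma \ref{L51}, its Lipschitz constant on the ball of radius $2r_0$ is at most
\[
C\big(\varepsilon+LT_0^{-1/32}+r_0T_0^{-1/6}\big).
\]
We fix $\varepsilon_0$ and then $T_0$ so that this is at most $1/2$. The map is then a contraction of the ball into itself. The last statement follows from \eqref{int} and \eqref{d2}.
\end{proof}

\begin{remark}\label{R51}
The same argument, applied to a larger ball and a larger $T_0$, shows that any two solutions of \eqref{fix} in ${\cal W}(T_0)$ coincide for large $t$.
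\end{remark}

\section{Remainder estimates}

\begin{proposition}\label{P61}
The assumption (A1) implies (A2), with $r_0=C(L+\varepsilon)^2$.
\end{proposition}

\begin{proof}
By \eqref{leibB}, \eqref{w2} and Lemma \ref{L41}, it is enough to show that $\src{G,Q}_T\lesssim1$ when $G=G(Y,Z)$, $Q=Q(Y,Z)$, and $Y$, $Z$ are divergence free fields whose components are free waves of size $1$. We work on $I=[T,2T]$ and sum over dyadic intervals at the end. On $I$, the functions $R$ and $\Lambda$ are comparable to their values at time $T$. Let
\[
\|g\|_\sharp=\big\|\sup_{t\in I}|g|\,;L^1_{x_1}L^2_{x_2}\big\| .
\]
Then $\|g;X'\|\leq T^{1/2}\|g\|_\sharp$, and $\|P_\lambda g(t)\|_2\lesssim\lambda^{1/2}\|P_\lambda g\|_\sharp$ for $t\in I$. We use \eqref{br} together with $\Lambda\leq R^{-1}$, \eqref{I1} and \eqref{I2}.

\medskip\noindent\emph{The term $\p_tQ$.} By \eqref{GQ} and \eqref{free}, it consists of brackets \eqref{br} with $j+k=2$. Hence $\|\p_tQ\|_2\lesssim t^{-2}$, and $\|\p_tQ;N(I)\|\lesssim T^{-1}$.

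\medskip\noindent\emph{The term $G$.} The functions $G$, $\p_tG$, $\p_t^2G$ and $\nabla G$ consist of brackets with $j+k=1$. Such brackets are $O(t^{-1}R^{-1}\Lambda)$. Their $L^2$ norm is $O(t^{-7/4})$ and their $\sharp$ norm is $O(T^{-3/2})$. In particular $\|sG;N(I)\|\lesssim T^{-1}$.

\medskip\noindent\emph{The term $s^2Q$.} We claim that
\begin{equation}\label{sQ}
\sum_\lambda\lambda^{1/2}\|P_\lambda sQ\|_\sharp\lesssim T^{-3/2}.
\end{equation}
This gives both $\|s^2Q\|_2\lesssim t^{-3/2}$ and $\|s^2Q;N(I)\|\lesssim T^{-1}$. By \eqref{leib} and \eqref{br},
\[
|Q|+|SQ|\lesssim R^{-1}\Lambda^2,\qquad|\p_2Q|\lesssim t^{-1}\Lambda^2 .
\]
For $\lambda\leq T^{-1/2}$ we use $\|Q\|_\sharp\lesssim T^{-5/4}$. For $\lambda\geq1$ we use $sQ=-i|D|^{-1}\p_2Q$ and $\|\p_2Q\|_\sharp\lesssim T^{-3/2}$. In the intermediate range we use the identity $|x|^2\p_2=x_2S+x_1\Omega$. It gives $\p_2Q=g_0+\dv g_1$ with
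\[
g_0=\frac{x_2SQ+x_2Q+t\p_2Q}{t+|x|^2},\qquad g_1=\frac{x_1Q}{t+|x|^2}\,(-x_2,x_1).
\]
We have $|g_0|\lesssim R^{-3}\Lambda$. Since $|x_1|\Lambda\leq R/t$, we also have $|g_1|\lesssim t^{-1}R^{-1}\Lambda$. Therefore
\[
\lambda^{1/2}\|P_\lambda sQ\|_\sharp\lesssim\lambda^{-1/2}T^{-7/4}+\lambda^{1/2}T^{-3/2}.
\]
Summing over $T^{-1/2}\leq\lambda\leq1$ completes the proof of \eqref{sQ}.

\medskip\noindent\emph{The terms containing $|D|^{-1}$.} By \eqref{crude} and \eqref{dec}, $\||D|^{-1}J\|_2\lesssim t^{-1/2}$.

Let $g$ be $G$ or $Q$. Then $\|g;X'\|\lesssim T^{-3/4}$. Moreover $g$ is the divergence of a field which is $O(\Lambda^2)$, and hence has $X'$ norm $O(1)$. Thus
\[
\sum_\lambda\lambda^{1/2}\|P_\lambda|D|^{-1}g;X'\|\lesssim\sum_\lambda\min\big(\lambda^{-1/2}T^{-3/4},\lambda^{1/2}\big)\lesssim T^{-3/8}.
\]
This bounds $|D|^{-1}sG$ and $|D|^{-1}s^2Q$ in $N(I)$.

Finally, by \eqref{free}, $\Pi(Y)=\nabla q$, where $q$ is $s$ times a free wave. Since $\dv Z=0$,
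\[
\sum_j\{\Pi_j(Y),Z_j\}=\sum_j\p_j\{q,Z_j\},
\]
and the same holds with $Y$ and $Z$ exchanged. The brackets on the right have $j+k=1$ in the sense of \eqref{br}. Hence $\||D|^{-1}\p_tQ\|_2\lesssim t^{-7/4}$, and the $N(I)$ norm of $|D|^{-1}\p_tQ$ is $O(T^{-3/4})$.
\end{proof}

\section{Final results for the original system}

\begin{proposition}\label{P71}
For each $0<\rho\leq1$ there exists $\varepsilon_1>0$ with the following property. Let $U_+=U'+U''$, where $U',U''\in{\cal A}_\rho$,
\[
\widehat{U'}(\xi_1,0)=0\quad\text{for all }\xi_1,\qquad\|U'';{\cal A}_\rho\|\leq\varepsilon_1 .
\]
Let $U^0$ be the solution of the linearized system with $U^0(0)=U_+$. Then:

(1) There exist $T_0\geq1$ and a solution $U$ of \eqref{B} such that $U\in C([T_0,\infty),H^k)$ for all $k$ and
\begin{equation}\label{conv}
\|U(t)-U^0(t);H^k\|\leq C_k\,t^{-3/8},\qquad\|U(t)-U^0(t);W^{k,\infty}\|\leq C_k\,t^{-2/3}.
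\end{equation}
If both $U'$ and $U''$ are small enough in ${\cal A}_\rho$, one can take $T_0=1$.

(2) If $\int U_+(x_1,x_2)\,dx_2$ is not identically zero, then there is $C>0$ such that, for large $t$,
\begin{equation}\label{sharp}
C^{-1}t^{-1/2}\leq\|U(t)\|_\infty,\ \|\nabla U(t)\|_\infty\leq C\,t^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Part (1).} Define $Y'$ and $Y''$ from $U'$ and $U''$ by \eqref{Y0}. Words preserve the vanishing of a Fourier transform on either axis, and commute with division by $c$ or by $s$. Also $n!\rho^{-n}\lesssim m_n$. Hence (A1) holds with $L=C\|U';{\cal A}_\rho\|$ and $\varepsilon=C\|U'';{\cal A}_\rho\|$.

For $\varepsilon_1$ small, Propositions \ref{P51} and \ref{P61} provide a solution $Y=Y^0+w$ of \eqref{aux}, of class $C^2$ in time with values in every $H^k$. For $l\leq2$ and all $k$, the definition of ${\cal W}(T_0)$, the argument for \eqref{gb}, and \eqref{dec} give
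\begin{gather*}
\|\p_t^lw;H^k\|\leq C_kt^{-3/8},\qquad\|\p_t^lw;W^{k,\infty}\|\leq C_kt^{-11/16},\\
\|\p_t^lY;W^{k,\infty}\|\leq C_kt^{-1/2}.
\end{gather*}
We enlarge $T_0$ so that $\|\nabla Y\|_\infty\leq1/2$; this is not necessary for small data. Then $\Phi=x+Y$ is a smooth diffeomorphism of the plane, and $\det\nabla\Phi=1+\dv Y+G=1$.

Define $U$ by \eqref{eul}. Then $\dv u=0$, the equation for $b$ holds, and
\[
\p_tu+u\cdot\nabla u-be_2=\Pi(Y)\circ\Phi^{-1}.
\]
By the computation in Section 2, the right hand side is curl free. Thus $U$ solves \eqref{B}. Moreover
\[
(U-U^0)\circ\Phi=(\p_tw,-w_2)+\big(U^0-U^0\circ\Phi\big).
\]
By Taylor's formula, the last term is $O(t^{-1/2})$ in $H^k$ and $O(t^{-1})$ in $W^{k,\infty}$. Composition with $\Phi^{-1}$ is bounded on those spaces uniformly in $t$. This proves \eqref{conv}.

\medskip\noindent\emph{Part (2).} The upper bounds follow from \eqref{dec} and \eqref{conv}. For the lower bounds we fix $x$ and apply stationary phase in the angular variable to $U^0(t,x)$. The critical points lie on the line $\xi_2=0$, where the linear system reduces to
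\[
\p_t(\hat u^0_2+i\hat b^0)=-i(\hat u^0_2+i\hat b^0).
\]
We obtain, with a constant $C_0\neq0$,
\begin{gather*}
(u_2^0+ib^0)(t,x)=C_0\,t^{-1/2}e^{-it}V(x_1)+O(t^{-1}),\\
V(x_1)=\int e^{ix_1\xi_1}|\xi_1|\,(\hat u_{+,2}+i\hat b_+)(\xi_1,0)\,d\xi_1 ,
\end{gather*}
and the same expansion holds for the $x_1$ derivative.

The vertical integral of $u_{+,1}$ vanishes because $\dv u_+=0$. Since $u_{+,2}$ and $b_+$ are real, the assumption therefore means that the vertical integral of $u_{+,2}+ib_+$ is not identically zero. Hence neither $V$ nor its derivative vanishes identically, and \eqref{sharp} follows from \eqref{conv}.
\end{proof}

\begin{remark}
The wave operator is the map $U_+\mapsto U$. By Remark \ref{R51} and uniqueness for the Cauchy problem, $U$ does not depend on the decomposition $U_+=U'+U''$. The domain of this map is a neighborhood in ${\cal A}_\rho$ of the subspace of states with zero vertical mean. For every nonzero vertical mean, the resulting solution remains bounded in all Sobolev spaces, although $\int^t\|\nabla U\|_\infty\,dt'$ grows like $t^{1/2}$.
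\end{remark}

\end{document}
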